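\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\lef}{\mathsf{left}}
\newcommand{\rig}{\mathsf{right}}

\title{Suffix Sorting in a Constant Number of Massively Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study suffix sorting in the massively parallel computation (MPC) model, where a string of length $n$ is spread over machines that each hold $n^\delta$ words, for a fixed $\delta>0$. In this model integers can be sorted in a constant number of rounds and linear total space. For suffixes, the best linear space algorithms we know of use $O(\log\log n)$ rounds [Pace and Tiskin, PSC 2013; Golan and Kraus, CPM 2025].

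We give a Las Vegas algorithm that builds the suffix array, the LCP array, and the suffix tree in a constant number of rounds and $O(n)$ total space. It works for every $\delta>0$ and for alphabets of polynomial size, and it also runs in a constant number of rounds in the congested clique. The algorithm is built on the simultaneous prefix lookups that Bille, G{\o}rtz, and Stordalen used for predecessor search on the ultra-wide word RAM. We show how to share the cost of these lookups among overlapping suffixes.
\end{abstract}

\section{Introduction}

Let $T[0..n)$ be a string over the alphabet $\{1,\ldots,n^{O(1)}\}$ whose last letter occurs only once. The \emph{suffix sorting problem} asks for the following two arrays.
\begin{itemize}
  \item $\SA[r]$: the starting position of the suffix of rank $r$ in lexicographic order.
  \item $\LCP[r]$: the length of the longest common prefix of the suffixes of ranks $r-1$ and $r$.
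\end{itemize}
These arrays~\cite{MM1993} and the equivalent suffix tree~\cite{Weiner1973} underlie much of text indexing, compression, and sequence analysis. On the word RAM and in external memory they can be computed at the cost of sorting~\cite{FFM2000,KSB2006}.

For inputs that are spread over many machines, the standard model is \emph{massively parallel computation} (MPC)~\cite{KSV2010,GSZ2011,BKS2017}, a close relative of Valiant's BSP model~\cite{Valiant1990}. Each machine has $O(s)$ words of memory, where $s\geq n^\delta$, and the goal is to use few communication rounds and little total space. Sorting takes $O(1)$ rounds and $O(n)$ space~\cite{Goodrich1999}. We ask whether the same bounds hold for suffix sorting.

Either bound is easy to obtain alone. Prefix doubling~\cite{KMR1972,MM1993} uses linear space and $O(\log n)$ rounds. Multiplying the prefix length by $n^\epsilon$ in each step gives $O(1)$ rounds, but needs $n^{1+\epsilon}$ space. K\"arkk\"ainen et al.~\cite{KSB2006} gave a BSP algorithm based on difference covers. Pace and Tiskin~\cite{PT2013} reduced the number of rounds to $O(\log\log p)$ on $p$ machines, for $p$ up to a fixed power of $n$. Their algorithm is deterministic and has optimal communication and local work, and they asked whether a constant number of rounds is possible. Golan and Kraus~\cite{GK2025} studied strings in the congested clique, which corresponds to $s=\sqrt n$. They solved string sorting and pattern matching in $O(1)$ rounds, and computed the suffix and LCP arrays in $O(\log\log n)$ rounds. See Gilbert et al.~\cite{GHSS2023} for further work on suffix trees and related problems in MPC.

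\subsection{Our Results}
Fix a constant $0<\delta\leq 1/2$. All hidden constants may depend on $\delta$.

\begin{theorem}\label{thm:main}
Let $n^\delta\leq s\leq n$. On $\lceil n/s\rceil$ machines with $O(s)$ words each, we can compute the suffix array, the LCP array, and the suffix tree of $T$ in $O(1)$ rounds with high probability. The output is always correct.
\end{theorem}

Both the number of rounds and the total space are optimal up to constant factors. We are not aware of any earlier linear space algorithm with $o(\log\log n)$ rounds. The same bounds follow for the Burrows--Wheeler transform, which is one lookup per entry of $\SA$, and for the longest common substring of two strings, which is a maximum over entries of $\LCP$.

In a congested clique with $N$ nodes, any set of one-word messages in which each node sends and receives $O(N)$ messages can be delivered in $O(1)$ rounds~\cite{Lenzen2013}. Theorem~\ref{thm:main} therefore also gives $O(1)$ rounds in that model when each node holds $O(N)$ letters. Note that our algorithm is randomized and that, as usual in both models, we do not charge for local computation (ours takes polynomial time). The deterministic, work-optimal form of the question of Pace and Tiskin remains open.

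The main tool is a dictionary of substrings. Let $v$ be the largest power of two that is at most $n^{\delta/4}$, and let $M=\{1,2,4,\ldots,v\}$. A \emph{chunked string} $U$ is a concatenation of \emph{chunks} of length $v$, each ending in a \emph{terminator} letter that occurs only once in $U$. For positions $i\neq j$, let $\lcp(i,j)$ be the length of the longest common prefix of the suffixes starting at $i$ and $j$. We consider the following query for $m\in M$.
\begin{itemize}
  \item $\first(i,m)$: return the smallest $j$ such that $j=i$ or $\lcp(i,j)\geq m$.
\end{itemize}

\begin{theorem}\label{thm:dictionary}
Given a chunked string of length $O(n)$, we can answer $O(n)$ $\first$ queries in $O(1)$ rounds and $O(n)$ total space, correctly with high probability.
\end{theorem}

The queries in a batch may have different lengths $m$. There can be $\Theta(n\log n)$ distinct substrings with lengths in $M$, so we cannot afford to store even a hash value for each of them.

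\subsection{Techniques}
The $x$-fast trie~\cite{Willard1983} finds the longest matching prefix of a key by binary search on its length. Bille, G{\o}rtz, and Stordalen~\cite{BGS2022} removed this search on the ultra-wide word RAM. They hash and look up many prefixes simultaneously, and they keep the space linear by storing only the edges of the compacted trie. If the number of simultaneous lookups is a fixed power of the key length, then a constant number of rounds suffices.

In their model the hardware provides the simultaneous lookups. In ours every lookup costs space, and we have only $O(1)$ words per suffix. We therefore arrange that searches at length $m$ are made from only a polynomially small (in $m$) fraction of the positions. The costs then form a geometric series over $m\in M$, and all lengths can be handled at the same time. We do this in two places.

First, for each $m$ we select $O(n/m^{1/4})$ \emph{anchors} such that equal substrings of length $m$ select the same offset. We sort the text around the anchors by a search of width about $m^{1/8}$. A $\first$ query then becomes a range query on the anchors, which gives Theorem~\ref{thm:dictionary}.

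Second, each suffix needs to know the largest $m\in M$ at which it matches an earlier suffix. Binary search would take $\log\log n$ rounds, and trying all $m$ would take $n\log n$ space. We try each length $m$ only at positions about $\sqrt m$ apart, and we show that this leaves few positions undecided. The resulting matches form a tree with one node per suffix that encodes the lexicographic order. This tree may be deep. After a random shuffle of the chunks, a second search of the same kind cuts it into a constant number of layers of small pieces, and we traverse these locally.

Several ingredients come from earlier work. The recursion in Section~\ref{sec:sparse} follows signature sort~\cite{AHNR1998}, and fingerprints have been used to sort sparse sets of suffixes sequentially~\cite{BFGKSV2016,IKK2014}. Our anchors and our treatment of periodic substrings are a weak form of synchronizing sets~\cite{KRRW2015,KK2019}. Range searching on left and right contexts goes back to K\"arkk\"ainen and Ukkonen~\cite{KU1996}, and the monotonicity of match lengths is the property used by Kasai et al.~\cite{KLAAP2001}.

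\subsection{Outline}
Section~\ref{sec:model} defines the model and the basic operations. Section~\ref{sec:sparse} sorts a sparse set of substrings, and Section~\ref{sec:dictionary} uses this to prove Theorem~\ref{thm:dictionary}. Section~\ref{sec:lengths} presents the search over lengths. We sort the suffixes of a chunked string in Section~\ref{sec:chunked} and prove Theorem~\ref{thm:main} in Section~\ref{sec:general}.

\section{The Massively Parallel Model}\label{sec:model}
A word has $\Theta(\log n)$ bits. Input and output arrays are distributed evenly over the machines. In one round, each machine computes locally, possibly using random bits, and then sends and receives $O(s)$ words. Since a machine can simulate several smaller ones, we assume that $s=\lceil n^\delta\rceil$. We also assume that $n$ is sufficiently large. \emph{With high probability} means with probability at least $1-n^{-c}$ for any prescribed constant $c$. We call a computation \emph{efficient} if it uses $O(1)$ rounds and $O(n)$ total space.

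\subsection{Basic Operations}
Each of the following takes $O(1)$ rounds and $O(N+s)$ space on an input of $N=O(n)$ words.
\begin{itemize}
  \item \emph{Sorting and prefix sums}~\cite{Goodrich1999,GSZ2011}. Records may consist of $k\leq\sqrt s$ words each, since a machine still holds $n^{\Omega(1)}$ of them. With these operations we can remove duplicates, compute sums and minima by key, and look up records by key.
  \item \emph{Table requests.} The input is a set of tables of $O(s)$ words each and a set of requests of $O(1)$ words each. A request names a table and asks for $O(1)$ words that can be computed from the request and that table.
  \item \emph{Range minima.} The input is a set of weighted points in the plane and a set of axis-parallel rectangles. For each rectangle we obtain the smallest weight inside it.
\end{itemize}
Appendix~\ref{sec:appendix} derives the last two operations from the first. We sometimes run one instance for each $m\in M$ on disjoint sets of machines. The additive terms then sum to $O(s\log n)=O(n)$.

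Suppose that we have a sorted list of strings and the array $L$ of common prefix lengths of neighbors. The common prefix length of any two strings in the list is a minimum over a range of $L$. The strings that share at least $d$ letters with a given string form an interval of the list. The ends of this interval are given by the nearest entries of $L$ that are smaller than $d$, and we find these by range minima on the points $(r,L[r])$ with weights $r$ and $-r$. Thus both kinds of query reduce to $O(1)$ range minima.

\subsection{Chunks and Fingerprints}
Throughout Sections~\ref{sec:sparse}--\ref{sec:chunked}, $U$ is a chunked string of length $O(n)$ over positive integers of polynomial size. Each chunk is stored as a table. Since terminators are unique, two suffixes of $U$ always differ before either leaves its chunk.

A \emph{fragment} is a string of length at most $n$ obtained by reading a chunk forwards or backwards from some position, where positions outside the chunk hold the letter $0$. A fragment is described by $O(1)$ words, and its substrings are also fragments.

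We use Karp--Rabin fingerprints~\cite{KR1987}, $\phi(X)=\sum_j X[j]z^j\bmod Q$, where $Q=n^{O(1)}$ is a prime larger than all letters and $z$ is random and known to all machines. Two distinct strings of the same length $\ell$ collide with probability at most $\ell/Q$. There are polynomially many fragments. Hence, for large enough $Q$, with high probability no two distinct fragments of the same length collide. We assume this until Section~\ref{sec:verify}. The fingerprint of a fragment is obtained by one table request.

\section{Sorting Few Fragments}\label{sec:sparse}
Suppose that we are given $N$ fragments of length $k^c$, where $c$ is a constant, $2\leq k\leq\sqrt s$, and $Nk=O(n)$. We compute their lexicographic ranks, giving equal fragments equal ranks. If $c=0$, we fetch the letters and sort them. Otherwise, we view each fragment as $k$ \emph{blocks} of length $k^{c-1}$ and consider the trie of these sequences of blocks.

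\paragraph*{Step 1: Look up all prefixes.} For each fragment $X$ and each $0\leq j\leq k$, request the fingerprint of the prefix $X_j$ consisting of $j$ blocks. Sort the triples $(j,\phi(X_j),\phi(X_{j+1}))$ for $j<k$. The distinct triples correspond to the edges of the trie, and the first two components identify the node that an edge leaves.

\paragraph*{Step 2: Rank the branching edges.} Call an edge \emph{branching} if it leaves a node with at least two children. The trie has at most $N$ leaves and therefore at most $2N$ branching edges. The label of each such edge is a fragment of length $k^{c-1}$. Rank these labels recursively.

\paragraph*{Step 3: Sort the signatures.} The \emph{signature} of $X$ has one entry for each of the $k$ edges on its path. The entry is the rank from step~2 if the edge is branching, and $0$ otherwise. Sort and rank the signatures. \medskip

Two distinct fragments follow the same edges until they leave some node by different branching edges. Their signatures first differ at this entry, and they differ in the right direction. The recursion has depth $c$ and never involves more than $2^cN$ fragments.

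To find the common prefix length of two neighbors in the sorted order, compare the fingerprints of all $k$ pairs of blocks and continue in the first pair that differs, if any. This ends after at most $c$ iterations. We have shown the following.

\begin{lemma}\label{lem:sparse}
We can sort $N$ fragments of length $k^c$, and compute the common prefix lengths of neighbors, in $O(1)$ rounds using $O(Nk)$ requests to the chunks and $O(Nk+s)$ further space.
\end{lemma}

\section{The Parallel Substring Dictionary}\label{sec:dictionary}
This section proves Theorem~\ref{thm:dictionary}. We describe the structure for one length $m\in M$, and we build it for all lengths at the same time. The \emph{window} at $i$ is $U[i..i+m)$, provided that it lies within a chunk.

\subsection{Anchors}
We define a set of positions called \emph{anchors} and, for the window at each $i$, an offset $0\leq\off(i)<m$. If $m<64$, every position is an anchor, every offset is $0$, and we regard no window as periodic.

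Now let $m\geq64$, $q=m/2$, and $\pi=\lfloor\sqrt m\rfloor\leq q/4$. The \emph{gram} at $x$ is $U[x..x+q)$, provided that it lies within a chunk. Position $x$ is \emph{periodic} if its gram exists and has a period of at most $\pi$. A \emph{stretch} is a maximal interval of periodic positions.

Recall the theorem of Fine and Wilf~\cite{FW1965}: a string of length at least $\rho+\rho'$ with periods $\rho$ and $\rho'$ also has period $\gcd(\rho,\rho')$. Let $x<y\leq x+q/2$ be periodic positions whose grams have smallest periods $\rho$ and $\rho'$. The grams overlap in at least $2\pi$ letters, so the overlap has period $\gcd(\rho,\rho')$. The overlap contains a full period of each gram, so both grams have this period too. Hence $\rho=\rho'$, the string $U[x..y+q)$ has period $\rho$, and all positions between $x$ and $y$ are periodic.

This has two consequences. First, distinct stretches are more than $q/2$ apart, so there are $O(n/m)$ of them. Second, all grams in a stretch $[x,y]$ have the same smallest period $\rho$, which is also a period of $U[x..y+q)$. We call $e=y+q$ the \emph{break} of the stretch. A periodic gram contains no terminator, so $e$ lies in the same chunk. Since the stretch is maximal, $U[e]\neq U[e-\rho]$.

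Choose $\alpha$ and $\beta$ uniformly modulo $Q$, and call a gram $G$ \emph{sampled} if $(\alpha\phi(G)+\beta)\bmod Q<Q/\sqrt\pi$. Distinct grams are sampled pairwise independently, each with probability between $\pi^{-1/2}$ and $2\pi^{-1/2}$. The window at $i$ contains the grams at $i,\ldots,i+q$, and it has one of three types.
\begin{itemize}
  \item It is \emph{periodic} if all of these positions are periodic. Then $\off(i)=0$.
  \item It is \emph{aperiodic} if none of them is. Then $\off(i)$ is the smallest $a<\pi$ such that the gram at $i+a$ is sampled, or $0$ if there is no such $a$.
  \item Otherwise it is \emph{mixed}. Then $\off(i)$ is the smallest $a$ such that exactly one of $i$ and $i+a$ is periodic.
\end{itemize}
The anchors are the positions $i+\off(i)$ for all aperiodic and mixed windows, the first $\pi$ positions of every stretch (or the whole stretch if it is shorter), and all breaks.

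The type and offset depend only on the letters in the window. Suppose that the window at $i$ is periodic and lies in a stretch that starts at $x$ and has period $\rho$. If $i\geq x+\rho$, the same window occurs at $i-\rho$. Thus the leftmost occurrence of a periodic window within a chunk starts at an anchor.

We now count the anchors. The anchor of a mixed window is the first position of a stretch or the position just after one. Each stretch therefore accounts for $O(\pi)$ anchors, which is $O(n/\sqrt m)$ in total. The expected number of positions with a sampled gram is $O(n/\sqrt\pi)$. The first $\pi$ grams of an aperiodic window are distinct, because two equal grams at distance $d<\pi$ would have period $d$. By Chebyshev's inequality, the probability that none of them is sampled is at most $\pi^{-1/2}$. The expected number of anchors is thus $O(n/m^{1/4})$.

We draw $\Theta(\log n)$ independent pairs $(\alpha,\beta)$, broadcast them, and keep the pair that gives the fewest anchors. By Markov's inequality, its count is at most twice the expectation with high probability. Counting the anchors takes one request for each chunk, length, and pair, which is $O((n/v)\log^2n)=O(n)$ requests. We then list the anchors with one request each. This gives the following lemma.

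\begin{lemma}\label{lem:anchors}
We can efficiently compute the anchors for all $m\in M$ such that, with high probability, there are $O(n/m^{1/4})$ anchors for each $m$. Equal windows have the same type and offset. The position $i+\off(i)$ is an anchor if the window at $i$ is not periodic, and also if it has no earlier occurrence in its chunk.
\end{lemma}

\subsection{Data Structure}
Let $k=\lceil(2m)^{1/8}\rceil$. The \emph{right context} of an anchor $x$ is the fragment of length $k^8\geq2m$ that reads the chunk of $x$ forwards from $x$. Its \emph{left context} has the same length and reads this chunk backwards from $x-1$. We store the following.
\begin{itemize}
  \item The anchors sorted by left context and by right context, with ties broken arbitrarily, and the common prefix lengths of neighbors in both lists. Let $\lef(x)$ and $\rig(x)$ be the indices of $x$ in these lists.
  \item For each anchor $x$, the point $(\lef(x),\rig(x))$ with weight $x$.
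\end{itemize}
By Lemmas~\ref{lem:sparse} and~\ref{lem:anchors}, the space and the number of requests for length $m$ are $O(kn/m^{1/4}+s)=O(n/m^{1/8}+s)$. We run the constructions for all lengths in lockstep and combine their requests into common batches. Since $\sum_{m\in M}m^{-1/8}=O(1)$, the whole construction is efficient.

\subsection{Queries}
If $U[i..i+m)$ does not lie within a chunk, then $\first(i,m)=i$. Otherwise, let $W$ be the window at $i$.

\paragraph*{Step 1: Find an anchor.} Request from the chunk the offset $a=\off(i)$ and the leftmost occurrence $i'$ of $W$ in that chunk. By Lemma~\ref{lem:anchors}, $x=i'+a$ is an anchor.

\paragraph*{Step 2: Find the matching anchors.} Find the interval of left contexts that share at least $a$ letters with that of $x$. Also find the interval of right contexts that share at least $m-a$ letters with that of $x$.

\paragraph*{Step 3: Report the leftmost match.} Find the smallest weight $y$ in the rectangle spanned by the two intervals, and return $y-a$. \medskip

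An anchor $y$ lies in the rectangle exactly when $W$ occurs at $y-a$. Let $j$ be the leftmost occurrence of $W$ in $U$. The window at $j$ has offset $a$ and no earlier occurrence in its chunk, so $j+a$ is an anchor. Hence we return $j$. Each query uses $O(1)$ requests, lookups, and range minima, and Theorem~\ref{thm:dictionary} follows.

\subsection{Comparing Suffixes}
The same structure compares two suffixes $i$ and $j$ if we know that $m\leq\lcp(i,j)<2m$. Their windows are then equal.

Suppose first that the windows are not periodic, and let $a$ be their common offset. Then $i+a$ and $j+a$ are anchors, and their right contexts contain the first mismatch. We define $\key(i,m)=(0,\rig(i+a))$. The keys are ordered like the suffixes, and $\lcp(i,j)$ is $a$ plus the common prefix length of the two contexts.

Suppose next that the windows are periodic, and let $\rho$ be the smallest period of their first gram. Let $e_i$ be the break of the stretch containing $i$, let $d_i=e_i-i$, and let $\sigma_i\in\{-1,1\}$ be the sign of $U[e_i]-U[e_i-\rho]$. We define
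\[
  \key(i,m)=(\sigma_i/d_i,\ \rig(e_i)).
\]
Both suffixes follow the same infinite string of period $\rho$, and they leave it after $d_i$ and $d_j$ letters, respectively. If $d_i<d_j$, then $\lcp(i,j)=d_i$, and suffix $i$ is the smaller one exactly when $\sigma_i=-1$. This agrees with the first components of the keys. The case $d_i>d_j$ is symmetric. If $d_i=d_j$, then $\lcp(i,j)$ is $d_i$ plus the common prefix length of the right contexts of $e_i$ and $e_j$. The order is given by the signs if they differ, and by these contexts otherwise. In both cases it agrees with the keys.

\begin{lemma}\label{lem:compare}
If $m\in M$ and $m\leq\lcp(i,j)<2m$, then $\key(i,m)$ and $\key(j,m)$ are distinct and ordered like the suffixes $i$ and $j$. We can efficiently compute $O(n)$ such keys, and the values $\lcp(i,j)$ for $O(n)$ such triples $(i,j,m)$.
\end{lemma}

\section{Searching All Lengths at Once}\label{sec:lengths}
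A \emph{staircase} assigns an integer $\ell(i)\geq0$ to every position of $U$ such that $i+\ell(i)$ lies in the chunk of $i$ and is nondecreasing within each chunk. We can access $\ell$ only through \emph{tests}. The test $(i,m)$, for $m\in M$, reveals whether $\ell(i)\geq m$. Our goal is to compute the \emph{rounded value} of every $\ell(i)$, that is, the largest element of $M\cup\{0\}$ that does not exceed it.

For every $m\in M$ with $m\geq16$, we label each position either \emph{high} or \emph{low} such that
\begin{equation}\label{eq:labels}
  \ell(i)\geq m/4\ \text{ if $i$ is high},\qquad \ell(i)<2m\ \text{ if $i$ is low}.
\end{equation}
Steps~1 and~2 are performed for all of these lengths simultaneously.

\paragraph*{Step 1: Test a grid.} Let $d$ be the power of two with $\sqrt m/2<d\leq\sqrt m$, so that $d\leq m/4$. Divide each chunk into intervals of $d$ positions. For each interval $[g,g']$, make the tests $(g,m/2)$ and $(g',m)$. Every $i$ in the interval satisfies $\ell(g)-d<\ell(i)<\ell(g')+d$. If $\ell(g)\geq m/2$, label the whole interval high. Otherwise, if $\ell(g')<m$, label it low. Both choices satisfy~\eqref{eq:labels}. We call the remaining intervals \emph{steep}.

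\paragraph*{Step 2: Test the steep intervals.} Make the test $(i,m)$ for each position $i$ in a steep interval. Label $i$ high if $\ell(i)\geq m$ and low otherwise.

\paragraph*{Step 3: Test the remaining candidates.} For each $i$, let $m^*$ be the smallest length at which $i$ is low, or $2v$ if there is none. Then $\ell(i)<2m^*$. If $m^*>16$, then $i$ is high at $m^*/2$, and so $\ell(i)\geq m^*/8$. In every case, the at most five tests $(i,m)$ with $m\in M$ and $m^*/16\leq m\leq m^*$ determine the rounded value. \medskip

Step~1 makes $O(v/\sqrt m)$ tests per chunk for length $m$. Across a steep interval, $i+\ell(i)$ grows by more than $m/2$. Across a whole chunk it grows by less than $v$. A chunk therefore has at most $2v/m$ steep intervals, and step~2 makes at most $2v/\sqrt m$ tests in it. Summed over all $m$, the two steps make $O(v)$ tests per chunk. We store their outcomes as one table per chunk and leave the labels implicit. Each position then obtains $m^*$ by a single request.

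\begin{lemma}\label{lem:staircase}
We can compute the rounded values of a staircase using three batches of $O(n)$ tests and efficient additional computation.
\end{lemma}

\section{Suffix Sorting for Chunked Strings}\label{sec:chunked}
We now compute the suffix and LCP arrays of $U$. Rearranging the chunks changes neither the order of the suffixes nor their common prefixes. We therefore begin by putting the chunks in uniformly random order, by sorting them on random keys that are distinct with high probability. We then build the dictionary of Section~\ref{sec:dictionary}.

\subsection{The Tree of First Occurrences}
We allow the length $0$ by setting $\first(i,0)=0$ and $\key(i,0)=U[i]$. For $m<v$ in $M\cup\{0\}$, let $m^+$ be the next larger length. The \emph{class} $C(i,m)$ consists of $i$ and all $j$ with $\lcp(i,j)\geq m$. It is an interval in the lexicographic order, and its leftmost position is $\first(i,m)$. Note that $C(i,v)=\{i\}$.

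For $i>0$, let $\lambda(i)$ be the largest $m\in M\cup\{0\}$ with $\first(i,m)<i$, and let the \emph{parent} of $i$ be $\first(i,\lambda(i))$. This defines a tree on the positions with root $0$. If $p=\first(i,m)$, then $\first(p,m')=\first(i,m')$ for all $m'\leq m$. By induction, the ancestors of $i$, including $i$ itself, are exactly the values $\first(i,m)$ for $m\in M\cup\{0\}$.

Suppose that $p=\first(p,m)$ and $m<v$. The class $C(p,m)$ splits into classes of length $m^+$. One of them is $C(p,m^+)$. The leftmost positions of the others are exactly the children $i$ of $p$ with $\lambda(i)=m$. Any two of these children and $p$ have a common prefix length in $[m,m^+)$, so $\key(\cdot,m)$ orders them. We apply this splitting for increasing $m$ until only $\{p\}$ remains. By induction, the subtree of $p>0$ is $C(p,\lambda(p)^+)$, and the lexicographic order of any subtree is as follows.
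\begin{enumerate}
  \item The subtrees of the children $i$ with $\key(i,\lambda(i))<\key(p,\lambda(i))$, by increasing $\lambda(i)$.
  \item The node $p$ itself.
  \item The subtrees of the other children, by decreasing $\lambda(i)$.
\end{enumerate}
In items~1 and~3, children with the same $\lambda$ are ordered by key. We call this ordering of $p$ and its children the \emph{list} of $p$.

To build the tree, let $\ell(i)=\max_{j<i}\lcp(i,j)$, with $\ell(0)=0$. If $\lcp(i,j)>0$, then $\lcp(i+1,j+1)=\lcp(i,j)-1$. Thus $\ell$ is a staircase. A test asks whether $\first(i,m)<i$, and the rounded values are the $\lambda(i)$. Theorem~\ref{thm:dictionary} and Lemma~\ref{lem:staircase} give these values efficiently. One more $\first$ query and two keys per position, followed by sorting, give all parents and lists.

\subsection{Cutting the Tree into Pieces}
Number the chunks from $0$. \emph{Layer} $0$ consists of the first $v$ chunks, and layer $t\geq1$ consists of the chunks with numbers in $[v^t,v^{t+1})$. There are $O(1)$ layers. The parent of a node lies in the same layer or an earlier one. Removing the edges between different layers cuts the tree into connected \emph{pieces}. Layer $0$ is a single piece with at most $v^2$ nodes.

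We first identify the pieces. For $i$ outside layer $0$, let $b(i)$ be the first position of its layer, and let $\ell(i)=\max_{j<b(i)}\lcp(i,j)$. Set $\ell(i)=0$ in layer $0$. If $j<b(i)$ and $\lcp(i,j)>0$, then $j$ is not the end of a chunk, and so $j+1<b(i)$. Hence $\ell$ is again a staircase, and a test asks whether $\first(i,m)<b(i)$. If $\mu$ is the rounded value of $\ell(i)$, then $\first(i,\mu^+)$ is the highest ancestor of $i$ in its layer. We can thus efficiently label every node with the top node of its piece.

Next we bound the size of the pieces. Fix a substring $P$ of a chunk and a layer $t\geq1$, and condition on the set of chunks in layers $0,\ldots,t$. The chunks before layer $t$ form a uniformly random subset that contains at least a $1/v$ fraction of this set. If $v^2$ or more chunks in the set contain $P$, then the probability that all of them fall in layer $t$ is at most
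\[
  (1-1/v)^{v^2}\leq e^{-v}.
\]
There are $O(nv)$ choices of $P$ and $t$, and $v=n^{\Omega(1)}$. With high probability, this event occurs for none of them.

Now consider a piece in layer $t\geq1$ with top node $p$ and more than one node. All of its nodes lie in $C(p,\lambda(p)^+)$, so they are occurrences of one string $P$ whose leftmost occurrence is $p$. Fewer than $v^2$ chunks of the layer contain $P$. The piece therefore has at most $v^3\leq s$ nodes, and we can store it as a table.

\subsection{Computing the Arrays}

\paragraph*{Step 1: Compute the subtree sizes.} Process the layers from last to first. Give each node in the current layer the value $1$ plus the total size of the subtrees of its children in later layers. Its subtree size is the sum of these values over its descendants in its piece, including itself. This is one table request per node.

\paragraph*{Step 2: Compute the ranks.} In the list of each node $p$, give every child its subtree size as weight, and give $p$ weight $1$. Use prefix sums to find the weight $f(i)$ that precedes $i$ in the list of its parent, with $f(0)=0$, and the weight $f'(i)$ that precedes $i$ in its own list. The rank of suffix $i$ is $f'(i)$ plus the sum of $f$ over all ancestors of $i$, including $i$. We compute these sums for the layers from first to last. The top node of each piece looks up the sum of its parent, and then each node makes one request to its piece.

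\paragraph*{Step 3: Compute the common prefix lengths.} Let $j$ be the lexicographic predecessor of suffix $i$, and let $\ell(i)=\lcp(i,j)$, with $\ell(i)=0$ for the smallest suffix. If $\ell(i)>0$, then suffix $j+1$ is smaller than suffix $i+1$ and shares $\ell(i)-1$ letters with it. Hence $\ell(i+1)\geq\ell(i)-1$, and $\ell$ is a staircase. A test asks whether $\first(i,m)=\first(j,m)$. Lemma~\ref{lem:staircase} gives the rounded values, and Lemma~\ref{lem:compare} turns the nonzero ones into exact values. \medskip

Steps~1 and~2 use a constant number of basic operations per layer, so all three steps are efficient.

\begin{lemma}\label{lem:chunked}
We can efficiently compute the suffix and LCP arrays of a chunked string of length $O(n)$, correctly with high probability.
\end{lemma}

\section{Suffix Sorting for Arbitrary Strings}\label{sec:general}
We now return to $T$. We follow prefix doubling~\cite{KMR1972}, except that Lemma~\ref{lem:chunked} lets us multiply the prefix length by $h=v/2$ in each iteration while staying in linear space.

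\subsection{Multiplying the Prefix Length}
Let $R_t[i]\in\{1,\ldots,n\}$ be the rank of $T[i..i+h^t)$, cut off at the end of $T$, where equal strings get equal ranks. Sorting the letters gives $R_0$. Once $h^t\geq n$, the ranks are distinct and determine $\SA$. This happens for some $t=O(1)$. While $D=h^t<n$, we compute $R_{t+1}$ as follows.

\paragraph*{Step 1: Rearrange the ranks.} Let $S_t$ be the concatenation of the sequences $R_t[r],R_t[r+D],R_t[r+2D],\ldots$ for $r=0,\ldots,D-1$. It has one entry for each position of $T$. The last entry of each sequence occurs only once in $S_t$, because its substring contains the last letter of $T$. Consequently, suppose that two suffixes of $T$ have common prefix length $\ell$. Then the corresponding suffixes of $S_t$ have the same order and common prefix length $\lfloor\ell/D\rfloor$.

\paragraph*{Step 2: Form chunks.} For every multiple $x$ of $h$ below $n$, form a chunk from $S_t[x..x+2h-1)$ and a new terminator, padding the end of $S_t$ with ones. The total length is $O(n)$. Each position of $S_t$ has a \emph{representative} in the first half of one chunk, and the $h$ entries that start there lie in that chunk. Apply Lemma~\ref{lem:chunked} with fresh random choices.

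\paragraph*{Step 3: Assign new ranks.} List the representatives in the resulting order. Give two neighbors in this list the same rank exactly when their common prefix has length at least $h$. Range minima and prefix sums then give $R_{t+1}$. \medskip

We keep the arrays of all $O(1)$ iterations. To find the common prefix length of two distinct suffixes $i$ and $j$ of $T$, go through the iterations from last to first. On reaching iteration $t$, the remaining common prefix length $\ell$ is less than $h^{t+1}$. The representatives of $i$ and $j$ therefore have common prefix length $d=\lfloor\ell/h^t\rfloor<h$, which is one range minimum. Advance both positions by $dh^t$ and continue. The total distance advanced is the answer. Doing this for all neighbors in $\SA$ gives $\LCP$ efficiently.

\subsection{Verification and the Suffix Tree}\label{sec:verify}
So far the algorithm is correct, and stays within its bounds, with high probability. We abort it if it is about to exceed its space or round bound. Otherwise we verify the output as follows.

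We check that $\SA$ is a permutation, compute its inverse $\rk$, and set $\rk(n)=-1$. The array $\SA$ is correct if and only if the pairs $(T[i],\rk(i+1))$ are strictly increasing for $i=\SA[0],\ldots,\SA[n-1]$~\cite{BK2003}.

Let $L$ be the computed array of nonnegative common prefix lengths. For each $r\geq1$, with $i=\SA[r-1]$ and $j=\SA[r]$, we check that
\[
  L[r]=\begin{cases}
    0 & \text{if } T[i]\neq T[j],\\
    1+\min\{L[x] : \rk(i+1)<x\leq\rk(j+1)\} & \text{otherwise.}
  \end{cases}
\]
The true array satisfies these equations. Conversely, if $L$ satisfies them, then induction on $d$ shows that $\min(L[r],d)=\min(\LCP[r],d)$ for all $r$ and $d$. Hence $L=\LCP$. Both checks are efficient and deterministic. If a run is aborted or fails a check, we start again.

Finally, we represent each node of the suffix tree by the interval of ranks of its leaves. For each $r\geq1$, the suffixes that share at least $\LCP[r]$ letters with suffix $\SA[r]$ form the interval of an internal node $u_r$ of string depth $\LCP[r]$. Every internal node arises in this way. Set $\LCP[0]=\LCP[n]=-1$. The parent of a non-root node with interval $[x,y]$ is $u_x$ if $\LCP[x]\geq\LCP[y+1]$, and $u_{y+1}$ otherwise. The edge label is given by $\SA[x]$ and the two string depths. Range minima, duplicate removal, and lookups therefore produce the tree efficiently. This proves Theorem~\ref{thm:main}.

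\section{Conclusion and Open Problems}
For randomized MPC algorithms, sorting the suffixes of a string takes the same number of rounds and the same total space as sorting its letters, up to constant factors. The same round bound holds in the congested clique.

It remains open whether a deterministic algorithm can match Theorem~\ref{thm:main}. The main obstacle in our approach is Lemma~\ref{lem:sparse}, which compares fragments using far fewer words than they contain. It would also be interesting to achieve linear total local work, since we inspect every position at every length when selecting anchors. Finally, our range minimum procedure makes the constant in the space bound exponential in $1/\delta$, and we do not know whether a polynomial dependence is possible.

\appendix
\section{Table Requests and Range Minima}\label{sec:appendix}

\subsection{Answering Table Requests}
Sort the requests by table, and divide the requests for each table into groups of size $s$, with at most one smaller group. Make one copy of the table for each group, using one lookup per word. We charge the copy for the smaller group to the table and every other copy to its $s$ requests. The copies thus have total size $O(N)$. A group and its copy occupy $O(s)$ words. Using prefix sums over these sizes, pack the groups onto $O(\lceil N/s\rceil)$ machines, and answer the requests locally.

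\subsection{Answering Range Minima}
We use a recursive grid in the style of Alstrup et al.~\cite{ABR2000}. After sorting the points together with the sides of the rectangles, we may assume that the points have distinct coordinates. A subproblem with at most $\sqrt s$ points is a table, and its rectangles are requests.

For a larger subproblem, let $r=\lfloor s^{1/4}\rfloor$. Divide its points evenly into $r$ vertical slabs and also into $r$ horizontal slabs. Store the slab boundaries and the smallest weight in each of the $r^2$ grid cells as a table. The size of this table is at most linear in the number of points. For each rectangle, one request returns the minimum over the cells that lie entirely inside it. The same request identifies the at most two vertical and two horizontal slabs that cover the rest of the rectangle. We send the rectangle to these slabs, solve all slabs recursively, and take the minimum of the answers.

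We process all subproblems at one level of the recursion together. Each level doubles the total number of points, at most quadruples the number of rectangles, and shrinks the subproblems by a factor $\Omega(r)$. There are $O(\log_r n)=O(1)$ levels, so the procedure uses $O(1)$ rounds and $O(N+s)$ space.

\end{document}
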